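\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rra}{\rightrightarrows}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Projective structures and boundary frames]
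{Symplectic geometry of projective structures\\ through boundary frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khazaeipoul and Meinrenken showed that the deformation space of projective
structures with nondegenerate boundary is symplectic, and that its convex part
is a Hamiltonian space for the Adler-Gelfand-Dikii groupoid. We give a short
proof without symplectic reduction. The 2-form is a single integral, defined
from the holonomy and the boundary curves. Its nondegeneracy and the moment map
property follow from Stokes' theorem, Poincar\'e-Lefschetz duality, and one
lemma on $3\times3$ matrices. The groupoid action is global because convexity
is an open and closed condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The differential operators
\[ L=\frac{d^3}{dt^3}+a_1(t)\frac{d}{dt}+a_0(t) \]
with periodic coefficients form an affine space $\RR_3(S^1)$, which carries the
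Poisson structure of Adler \cite{Ad} and Gelfand-Dikii \cite{GD}. Solving
$Lu=0$ turns an operator into a nondegenerate quasi-periodic curve in $S^2$,
well defined up to $G=\SL(3,\R)$. Pairs of curves that can be deformed into
each other at fixed monodromy make up, modulo $G$, a symplectic groupoid
\[ \Sg_3(S^1)\rra\RR_3(S^1) \]
integrating the Poisson structure. This groupoid is due to Khazaeipoul
\cite{Kh}, following the work of Alekseev-Meinrenken \cite{AM1} on second order
operators.

Such curves arise as boundaries of projective surfaces. Let $\Sigma$ be a
compact, connected, oriented surface with $\p\Sigma\neq\emptyset$, and let
\[ \PP(\Sigma)=\Proj(\Sigma)/\Diff_0(\Sigma,\p\Sigma) \]
be the space of projective structures with nondegenerate boundary, modulo
isotopies fixing the boundary pointwise. The boundary curves define a map
\[ \Psi\colon\PP(\Sigma)\to\RR_3(\p\Sigma). \]
Write $c\PP(\Sigma)$ for the subset of convex structures whose boundary
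holonomies are positive hyperbolic, that is, have three distinct positive
eigenvalues. Extending results of \cite{AM2} for hyperbolic surfaces,
Khazaeipoul and Meinrenken \cite{KM} obtained the following two theorems.
\bigskip

\noindent{\bf Theorem A:} The space $\PP(\Sigma)$ is an infinite-dimensional
manifold with a natural symplectic form.
\bigskip

\noindent{\bf Theorem B:} The groupoid $\Sg_3(\p\Sigma)\rra\RR_3(\p\Sigma)$
acts on $c\PP(\Sigma)$ by changing the boundary curves. The action is
Hamiltonian, and $\Psi$ is its moment map.
\bigskip

The proof in \cite{KM} performs two infinite-dimensional reductions of a space
of connections. The first is by a group of bundle automorphisms, and the second
is a Drinfeld-Sokolov reduction at an orbit. The moment map property is carried
through these steps using three symplectic groupoids, and the global action is
obtained by splitting a convex surface into a core and half-annuli.

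We work instead on one space $\N$, whose points are a holonomy representation
together with equivariant boundary curves. The groupoid acts on $\N$ by
definition, and $\PP(\Sigma)\to\N$ is a local diffeomorphism. If $F$ is the
frame $(u,u',u'')$ of the boundary curves, then a tangent vector is described
by $\xi=\dot FF^{-1}$. Extending $\xi$ to the interior, we put
\[ \omega(\xi,\eta)=\int_\Sigma\tr(d\xi\wedge d\eta). \]
The only computation needed to prove that $\omega$ is symplectic and the action
Hamiltonian is Lemma \ref{lem:split}. Finally, the convex structures fill out
connected components of $\N$, so the groupoid preserves them. This last step
does not use the hypothesis on boundary holonomies. We also check that $\omega$
is the form of \cite{KM}, and that the local action on all of $\PP(\Sigma)$ is
Hamiltonian.

Several of the ideas are borrowed. The integral is that of Atiyah-Bott
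\cite{AB} and Goldman \cite{Go1}. In the hyperbolic setting,
Alekseev-Dalipi-Shatashvili \cite{ADS} evaluate it on connections having
Drinfeld-Sokolov form along the boundary. Lemma \ref{lem:split} is a linear
version of the gauge fixing in \cite{DS}; see \cite{BF} for the view of this
gauge as a system of second class constraints. In finite dimensions, the
corresponding principle is that Poisson transversals pull back under Poisson
maps \cite{FrM}. Proposition \ref{prop:local} is a form of the
Ehresmann-Thurston principle \cite{BG}. Proposition \ref{prop:convex} is an
analogue of the openness theorems of Koszul \cite{Ko} and
Cooper-Long-Tillmann \cite{CLT} and of the closedness theorem of Choi-Goldman
\cite{CG}, and its gluing step is in the spirit of \cite{Go2}. None of these
results is assumed below.

Section \ref{sec:curves} recalls the groupoid and proves the lemma on matrices.
Section \ref{sec:proj} compares $\PP(\Sigma)$ with $\N$ and constructs the
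action. Theorem A is proved in Section \ref{sec:sympl}, and Theorem B in
Section \ref{sec:moment}.
\smallskip

\noindent{\bf Conventions.} Manifolds are modeled on Fr\'echet spaces; as in
\cite{KM}, no Hausdorff property is asserted for $\PP(\Sigma)$. A symplectic
form is closed and weakly nondegenerate, and a submanifold is Lagrangian if its
tangent spaces equal their own orthogonals. We regard $S^2$ as the space of
rays in $\R^3$. A \emph{line} is a great circle, and a \emph{convex set} is a
convex subset of an open hemisphere, viewed as an affine plane. On
$\g=\mathfrak{sl}(3,\R)$ we use $\la x,y\ra=\tr(xy)$, combined with the wedge
product for forms.

\section{Nondegenerate curves and the Adler-Gelfand-Dikii groupoid}
\label{sec:curves}

\subsection{Frames}
Let $C$ be an oriented circle. On its universal cover $\wt C$, choose an
oriented coordinate in which the deck transformation is $t\mapsto t+1$. A curve
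$\gamma\colon\wt C\to S^2$ is \emph{quasi-periodic} with monodromy $g\in G$ if
$\gamma(t+1)=g\gamma(t)$. It is \emph{nondegenerate} if it has a lift
$u\colon\wt C\to\R^3$ with $\det(u,u',u'')=1$. This lift is unique, and we call
\[ F=(u,u',u'')\colon\wt C\to G \]
the \emph{frame} of $\gamma$. It satisfies $F(t+1)=gF(t)$, and $Lu=0$ for a
unique $L\in\RR_3(C)$. The group $G$ acts freely on the space $\D_3(C)$ of such
curves, with quotient map $\gamma\mapsto L$.

The covector $w(t)=\det(u(t),u'(t),\cdot)$ vanishes on the tangent line at $t$
and is positive on its left side. Since it takes the value $1$ on $u''(t)$, we
have:
\begin{itemize}
\item[(T)] For $s\ne t$ close to $t$, the point $\gamma(s)$ lies strictly to
the left of the tangent line at $t$.
\end{itemize}
Thus $\gamma$ contains no segment, and it can only cross a line transversally.

\subsection{Tangent vectors}
Let $E\to C$ be the flat bundle with fiber $\g$ and holonomy $\Ad_g$. We
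identify $E$-valued forms with equivariant $\g$-valued forms on $\wt C$. The
curve $\gamma$ defines subbundles $V\subset W\subset E$: the elements of $V$
annihilate the plane spanned by $u,u'$, and those of $W$ preserve it. Being
traceless, an element of $V$ maps $\R^3$ into this plane. Hence
\begin{equation}\label{eq:perp}
\la W,V\ra=0.
\end{equation}

Using a dot for variations, we describe a tangent vector to $\D_3(C)$ by
\[ \xi=\dot FF^{-1}\colon\wt C\to\g. \]
This is independent of the coordinate $t$, since a change of coordinate
multiplies $F$ on the right by a matrix that does not depend on $\gamma$. The
equations $\dot u=\xi u$, $\dot u'=\xi u'$, $\dot u''=\xi u''$ are compatible
exactly when $\xi'u=\xi'u'=0$. So the tangent vectors are the functions $\xi$
such that
\begin{equation}\label{eq:tangent}
\xi(t+1)=\Ad_g\xi(t)+c,\qquad d\xi\in\Omega^1(C,V),
\end{equation}
where $c=\dot gg^{-1}\in\g$. The constant functions are the directions of the
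$G$-orbit.

\begin{lemma}\label{lem:split}
For every $b\in\Omega^1(C,E)$ there is a unique section $\theta$ of $W$ such
that $b-d\theta\in\Omega^1(C,V)$.
\end{lemma}
\begin{proof}
Write $b=B\,dt$. For a matrix function $\theta$ on $\wt C$, the conditions
$\theta'u=Bu$ and $\theta'u'=Bu'$ are equivalent to
\[ \theta u'=(\theta u)'-Bu,\qquad \theta u''=(\theta u')'-Bu'. \]
These formulas determine $\theta$ from $\theta u$, which must be of the form
$pu+qu'$. The vector
\[ \theta u'=p'u+(p+q')u'+qu''-Bu \]
lies in the span of $u,u'$ if and only if $q=\det(u,u',Bu)$. The term $pu$
contributes
\[ pu,\qquad pu'+p'u,\qquad pu''+2p'u'+p''u \]
to $\theta u,\ \theta u',\ \theta u''$, and therefore contributes $3p$ to the
trace. Hence exactly one choice of $p$ makes $\theta$ traceless. By uniqueness,
$\theta$ is equivariant.
\end{proof}

\subsection{The groupoid}
The pairs $(\gamma_1,\gamma_0)$ joined by a path in $\D_3(C)$ of constant
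monodromy form an open subset of the manifold of pairs with equal monodromy.
Its quotient by $G$ is the groupoid $\Sg_3(C)\rra\RR_3(C)$, with source
$[\gamma_0]$ and target $[\gamma_1]$.

A tangent vector at $[\gamma_1,\gamma_0]$ is a pair $(\xi_1,\xi_0)$ satisfying
\eqref{eq:tangent} with the same $c$, modulo a common constant. Put
$\zeta=\xi_1-\xi_0$ and $\mu_i=d\xi_i$, and let $V_i,W_i$ be the bundles
defined by $\gamma_i$. The tangent space then consists of all triples
\[ (\zeta,\mu_1,\mu_0),\qquad \zeta\in\Omega^0(C,E),\quad
\mu_i\in\Omega^1(C,V_i),\quad \mu_1-\mu_0=d\zeta. \]

By definition, the symplectic form $\omega_\Sg$ is induced by
$\pr_1^*\varpi-\pr_2^*\varpi$, where $\varpi$ is pulled back under
$\gamma\mapsto F$ from a 2-form on the space of all quasi-periodic maps
$\wt C\to G$. We need two properties of that 2-form
(\cite[Theorem 5.3]{AM1}, \cite[Section 3]{Kh}). It is invariant under right
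multiplication by loops in $G$, so that $\varpi(\xi,\eta)$ depends on $F$ only
through $g$. Moreover $\varpi(\zeta,\eta)=\int_C\la\zeta,d\eta\ra$ for sections
$\zeta$ of $E$. (The overall sign is a convention. With the opposite one,
replace $\omega$ by $-\omega$ below.) Since
\[ \varpi(\xi_1,\eta_1)-\varpi(\xi_0,\eta_0)
=\varpi(\xi_1-\xi_0,\eta_1)+\varpi(\xi_0,\eta_1-\eta_0), \]
we obtain
\begin{equation}\label{eq:omegaS}
\omega_\Sg\big((\zeta,\mu_1,\mu_0),(\theta,\nu_1,\nu_0)\big)
=\int_C\la\zeta,\nu_1\ra-\int_C\la\theta,\mu_0\ra.
\end{equation}
For a union of circles, $\RR_3$ and $\Sg_3$ denote the products over the
components.

\section{Projective structures on surfaces}\label{sec:proj}

\subsection{Boundary data}
Let $\wt\Sigma$ be the universal cover and $\Gamma$ its group of deck
transformations. As $\Gamma$ is free, $\Hom(\Gamma,G)$ is a product of copies
of $G$. A projective structure is given, up to the action of $G$, by a holonomy
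$\rho\in\Hom(\Gamma,G)$ and a developing map, that is, a $\rho$-equivariant
orientation preserving immersion $\varphi\colon\wt\Sigma\to S^2$. We always
require $\gamma=\varphi|_{\p\wt\Sigma}$ to be nondegenerate for the boundary
orientation. The pairs $(\rho,\varphi)$ carry the topology of $C^\infty$
convergence on compact sets, and $\PP(\Sigma)$ has the quotient topology.

A \emph{boundary datum} is a pair $(\rho,\gamma)$, where
$\gamma\colon\p\wt\Sigma\to S^2$ is any $\rho$-equivariant nondegenerate curve.
Let $\wt\N$ be the space of boundary data, and $\N=\wt\N/G$. Restriction to the
boundary defines a map
\[ r\colon\PP(\Sigma)\to\N, \]
through which $\Psi$ factors.

To construct charts, fix $(\rho_0,\gamma_0)\in\wt\N$ and a function
$\chi\in C_c^\infty(\wt\Sigma)$ whose $\Gamma$-translates sum to $1$. The
matrix function
\[ h_\rho(m)=\sum_{a\in\Gamma}\chi(a^{-1}m)\,\rho(a)\rho_0(a)^{-1} \]
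is the identity for $\rho=\rho_0$, and it satisfies
\begin{equation}\label{eq:h}
h(am)=\rho(a)\,h(m)\,\rho_0(a)^{-1}.
\end{equation}
Its determinant descends to $\Sigma$, so it is positive for $\rho$ near
$\rho_0$. The map $(\rho,\gamma)\mapsto(\rho,h_\rho^{-1}\gamma)$ identifies a
neighborhood of $(\rho_0,\gamma_0)$ with an open set in the product of
$\Hom(\Gamma,G)$ and the manifold of sections of a fixed $S^2$-bundle over
$\p\Sigma$. Thus $\wt\N$ is a manifold. Evaluating the frame at a point
$t_0\in\p\wt\Sigma$ is an equivariant submersion $\wt\N\to G$. Hence
$\wt\N\cong G\times\N$, where $\N$ is realized as the submanifold $F(t_0)=I$.

\begin{lemma}\label{lem:h}
For $(\rho,\gamma)$ near $(\rho_0,\gamma_0)$ there is a map
$h\colon\wt\Sigma\to G$, depending smoothly on $(\rho,\gamma)$, which satisfies
\eqref{eq:h}, equals $FF_0^{-1}$ on $\p\wt\Sigma$, and is the identity for
$(\rho,\gamma)=(\rho_0,\gamma_0)$.
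\end{lemma}
\begin{proof}
Fix a collar of $\p\Sigma$ and a cutoff function on it. Use them to extend
$FF_0^{-1}-h_\rho$ from $\p\wt\Sigma$ to $\wt\Sigma$. Add the extension to
$h_\rho$, and divide by the cube root of the determinant.
\end{proof}

\begin{proposition}\label{prop:local}
The map $r$ is a local homeomorphism.
\end{proposition}
\begin{proof}
Since the $G$-action is removed on both sides by imposing $F(t_0)=I$, we may
prove this before dividing by $G$. Let $(\rho_0,\varphi_0)$ have boundary datum
$(\rho_0,\gamma_0)$. For nearby $(\rho,\gamma)$, the map $h\varphi_0$ is
$\rho$-equivariant and restricts to $\gamma$. It is an orientation preserving
immersion, as this need only be checked on a compact fundamental domain. Thus
$r$ has a continuous local section through each point.

It remains to show that if $(\rho,\varphi)$ is near $(\rho_0,\varphi_0)$, then
$\varphi$ is isotopic to the map $h\varphi_0$ with the same boundary datum. A
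fixed area form on $\Sigma$ singles out an equivariant lift
$v\colon\wt\Sigma\to\R^3$ of any developing map, by the condition that it equal
$\det(v,\p_xv,\p_yv)\,dx\wedge dy$. The lifts of $\varphi$ and $h\varphi_0$ are
close on a fundamental domain. Interpolating linearly between them therefore
gives a path $\varphi_\tau$ of developing maps with constant $(\rho,\gamma)$.
The vector field $-(T\varphi_\tau)^{-1}\dot\varphi_\tau$ is $\Gamma$-invariant
and vanishes on the boundary. Its flow $f_\tau$ lies in
$\Diff_0(\Sigma,\p\Sigma)$, and $\varphi_\tau\circ f_\tau$ is independent of
$\tau$.
\end{proof}

We give $\PP(\Sigma)$ the smooth structure for which $r$ is a local
diffeomorphism. By the proof, smooth maps into $\PP(\Sigma)$ are locally the
same as smooth families of developing maps, modulo equivalence.

\subsection{Convex structures}
A projective structure is \emph{convex} if its developing map is a
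diffeomorphism onto a convex set. This is the standard reformulation of
geodesic convexity \cite{Go2}.

\begin{proposition}\label{prop:convex}
The convex structures form an open subset of $\PP(\Sigma)$, which $r$ maps
diffeomorphically onto a union of connected components of $\N$.
\end{proposition}

To describe the image, call a triple $(t_1,t_2,t_3)$ of distinct points of
$\p\wt\Sigma$ \emph{cyclic} if $t_3$ lies to the left of a properly embedded
arc from $t_1$ to $t_2$. This is the usual cyclic order on the boundary of any
disk in $\wt\Sigma$ containing the three points. A boundary datum is
\emph{positive} if
\[ D(t_1,t_2,t_3)=\det\big(u(t_1),u(t_2),u(t_3)\big)>0 \]
for all cyclic triples.

\begin{lemma}\label{lem:closed}
If $D\ge0$ on all cyclic triples, then the boundary datum is positive. In
particular, positivity is a closed condition.
\end{lemma}
\begin{proof}
The function $D$ is alternating, and the cyclic triples form an open set. So a
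zero of $D$ at a triple of distinct points is a local extremum.

Suppose $u(t_2)$ and $u(t_3)$ are proportional, with $t_2\ne t_3$. Then
$D(\cdot,t_2,t_3)$ vanishes identically, and so $\p_3D(\cdot,t_2,t_3)=0$. This
puts the whole curve in its tangent line at $t_3$, contradicting (T). Hence the
images of two distinct points always span a line.

If now $D(t_1,t_2,t_3)=0$ at distinct points, the three images lie on one line,
and $\p_2D=0$ says that this line is tangent to $\gamma$ at $t_2$. But
$D(t,t_2,t_3)$ is $\ge0$ for $t$ on one side of $t_2$ and $\le0$ on the other.
This again contradicts (T).
\end{proof}

Choose disjoint arcs, transverse to the boundary, that cut $\Sigma$ into a
disk. Their lifts will be called \emph{cuts}. They divide $\wt\Sigma$ into a
tree of \emph{tiles}, which are the translates of one compact disk $P$.

\begin{lemma}\label{lem:glue}
If a developing map $\varphi$ takes the cuts to segments and embeds $P$ onto a
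convex set, then it is convex.
\end{lemma}
\begin{proof}
Suppose $\varphi$ embeds a finite connected union $Q$ of tiles onto a convex
set, and let $Q'$ be a tile attached to $Q$ along a cut with endpoints $s,t$.
The tangent lines of $\gamma$ at $s$ and $t$ support both $\varphi(Q)$ and
$\varphi(Q')$. By (T), they touch these sets only at $\gamma(s)$ and
$\gamma(t)$. Both sets therefore lie in the affine chart $w(s)+w(t)=1$, in
which the two lines are parallel. They lie in the strip between these lines,
on opposite sides of the segment from $\gamma(s)$ to $\gamma(t)$, and both
contain that segment. Any segment from one set to the other has to meet it.
Hence $\varphi$ embeds $Q\cup Q'$ onto a convex set.

By induction $\varphi$ is injective, with convex image in the hemisphere
$w(s)+w(t)>0$. The image lies to the left of all tangent lines of $\gamma$, so
$\varphi$ is open onto its image at boundary points as well as at interior
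points.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:convex}]
{\bf Step 1.} \emph{A convex structure has a positive boundary datum.} Since
$\gamma$ contains no segment, the segment from $\gamma(t_1)$ to $\gamma(t_2)$
is the image of a properly embedded arc. The points to the left of this arc are
mapped to the left of the segment, so $D>0$ on cyclic triples.

{\bf Step 2.} \emph{A positive boundary datum comes from a convex developing
map $\varphi_\gamma$.} Letting $t_2\to t_1$ in $D>0$ shows that every $w(t)$ is
nonnegative on all of $\gamma$. By (T) the tangent lines are not all
concurrent, so three of the $w(t)$ are independent. Their sum is positive on
$\gamma$ and defines an affine chart.

Let $K$ be the convex hull of $\gamma(P\cap\p\wt\Sigma)$. These arcs of
$\gamma$ lie on $\p K$, because their tangent lines support $K$. For each cut
in $\p P$, the segment joining the images of its endpoints also lies on $\p K$,
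by positivity. It is transverse to $\gamma$, because $\gamma$ crosses its line
at both ends. As no three points of $\gamma$ are collinear, the arcs and
segments form a simple closed curve, which must be $\p K$.

Now choose an equivariant orientation preserving immersion of a thin
neighborhood of $\p\wt\Sigma$ and the cuts, which extends $\gamma$ and takes
each cut onto its segment. It maps a collar of $\p P$ in $P$ diffeomorphically
onto a collar of $\p K$ in $K$. Both $P$ and $K$ are disks, so after shrinking
the collar it extends to a diffeomorphism $P\to K$. Extending equivariantly
gives $\varphi_\gamma$, which is convex by Lemma \ref{lem:glue}.

{\bf Step 3.} \emph{Every convex $\varphi$ with this boundary datum is isotopic
to $\varphi_\gamma$.} The image of $\varphi$ contains $K$ and its translates.
Thus $f=\varphi^{-1}\circ\varphi_\gamma$ is an equivariant immersion of
$\wt\Sigma$ into itself, equal to the identity on the boundary. It descends to
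a covering $\Sigma\to\Sigma$ that fixes $\p\Sigma$, hence to a diffeomorphism.
Since $\wt\Sigma$ is contractible, this diffeomorphism is homotopic to the
identity relative to $\p\Sigma$. By the classical theorem of Baer, Epstein and
Smale, any such diffeomorphism of a compact oriented surface lies in
$\Diff_0(\Sigma,\p\Sigma)$ \cite[Sections 1.4 and 2.1]{FM}.

{\bf Step 4.} \emph{Convexity is open.} By Step 3 it suffices to consider
developing maps $\varphi$ close to some $\varphi_\gamma$, allowing the holonomy
to vary. The cuts are transverse to the boundary, so we can move them slightly,
equivariantly and with fixed endpoints, until $\varphi$ takes them to segments.
Then $\varphi$ embeds the new tile in an affine chart. The boundary of the
image consists of segments and of arcs curving inward, and these meet at
interior angles less than $\pi$, as they do for $K$. A plane disk with locally
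convex boundary is convex, so Lemma \ref{lem:glue} applies.

Steps 1 to 3 show that $r$ maps the convex structures bijectively onto the
positive classes in $\N$. This set is open by Step 4 and Proposition
\ref{prop:local}, and closed by Lemma \ref{lem:closed}.
\end{proof}

\subsection{Groupoid action}
The groupoid $\Sg_3(\p\Sigma)$ acts on $\N$. Given $(\rho,\gamma_0)$, pick a
component of $\p\wt\Sigma$ over each boundary circle. An arrow whose source is
the operator of $\gamma_0$ has a unique representative $(\gamma_1,\gamma_0)$ on
these components. Extending $\gamma_1$ equivariantly, we set
\[ [\gamma_1,\gamma_0]\cdot[\rho,\gamma_0]=[\rho,\gamma_1]. \]
This is independent of the choices, and it is clearly a smooth action.

\begin{corollary}\label{cor:action}
The map $r$ identifies $c\PP(\Sigma)$ with an open subset of $\N$ that is
invariant under $\Sg_3(\p\Sigma)$. The same holds for the space of all convex
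structures.
\end{corollary}
\begin{proof}
The data $(\rho,\gamma_0)$ and $(\rho,\gamma_1)$ are joined by a path, so the
action preserves each component of $\N$. Now apply Proposition
\ref{prop:convex}. Having positive hyperbolic boundary holonomies is an open
condition on $\rho$, and the action does not change $\rho$.
\end{proof}

\section{Symplectic structure}\label{sec:sympl}

\subsection{The tangent space}
Fix $(\rho,\gamma)$, and let $E\to\Sigma$ be the flat bundle with holonomy
$\Ad\circ\rho$. The bundles $V\subset W$ are defined along $\p\Sigma$. We write
$\p\alpha$ for the pullback of a form to the boundary, and put
\begin{align*}
Z&=\{\alpha\in\Omega^1(\Sigma,E)\mid d\alpha=0,\
\p\alpha\in\Omega^1(\p\Sigma,V)\},\\
B&=\{d\psi\mid\psi\in\Omega^0(\Sigma,E),\ \p\psi=0\}.
\end{align*}

Since $\Gamma$ is free, every cocycle $c\colon\Gamma\to\g$ is of the form
$\dot\rho\rho^{-1}$. By \eqref{eq:tangent}, the tangent vectors to $\wt\N$ are
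therefore the functions $\xi\colon\p\wt\Sigma\to\g$ such that $d\xi$ takes
values in $V$ and
\begin{equation}\label{eq:cocycle}
\xi(am)=\Ad_{\rho(a)}\xi(m)+c(a)
\end{equation}
for some cocycle $c$. Using a partition of unity, extend $\xi$ to $\wt\Sigma$
so that \eqref{eq:cocycle} still holds. Then $d\xi\in Z$, and its class modulo
$B$ is independent of the extension. Conversely, an element of $Z$ has a
primitive on $\wt\Sigma$, which satisfies \eqref{eq:cocycle} and is unique up
to a constant. The constants are the $G$-orbit directions, so
\[ T_{[\rho,\gamma]}\N=Z/B. \]

\subsection{The 2-form}
For closed $\alpha\in\Omega^1(\Sigma,E)$ and any section $\theta$ of $E$,
Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\int_\Sigma\la d\theta,\alpha\ra=-\int_\Sigma\la\alpha,d\theta\ra
=\int_{\p\Sigma}\la\theta,\alpha\ra.
\end{equation}
Hence the formula
\[ \omega([\alpha],[\beta])=\int_\Sigma\la\alpha,\beta\ra \]
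is well defined on $Z/B$. It involves no choices, and so is invariant under all
orientation preserving diffeomorphisms of $\Sigma$.

\begin{theorem}\label{thm:sympl}
The 2-form $\omega$ on $\N$ is symplectic.
\end{theorem}
\begin{proof}
Near $(\rho_0,\gamma_0)$, let $h$ be as in Lemma \ref{lem:h}. By \eqref{eq:h},
$A=h^{-1}dh$ is a 1-form with values in the fixed bundle $E_0$ defined by
$\rho_0$. The function $\xi=\dot hh^{-1}$ extends $\dot FF^{-1}$ and satisfies
\eqref{eq:cocycle}, and
\[ \dot A=\Ad_{h^{-1}}d\xi. \]
Thus $\omega$ is the pullback, under $(\rho,\gamma)\mapsto A$, of the constant
2-form $\int_\Sigma\la\cdot,\cdot\ra$ on the vector space
$\Omega^1(\Sigma,E_0)$. It is therefore smooth and closed.

Suppose $\alpha\in Z$ pairs to zero with $Z$, and let
$\beta\in\Omega^1(\Sigma,E)$ be \emph{any} closed form. By Lemma
\ref{lem:split} there is a section $\theta$ of $E$, with boundary values in
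$W$, such that $\beta-d\theta\in Z$. By \eqref{eq:stokes} and \eqref{eq:perp},
$\alpha$ pairs to zero with $d\theta$. Hence it pairs to zero with $\beta$.

Taking $\beta$ exact, we see from \eqref{eq:stokes} that $\p\alpha=0$. So
$\alpha$ defines a class in $H^1(\Sigma,\p\Sigma;E)$ that annihilates
$H^1(\Sigma;E)$. By Poincar\'e-Lefschetz duality, the integration pairing
between these two spaces is perfect. The class therefore vanishes, which means
$\alpha\in B$.
\end{proof}

Since $r$ is a local diffeomorphism, $r^*\omega$ is symplectic on
$\PP(\Sigma)$. This proves Theorem A.

\begin{remark}
The form $r^*\omega$ is the one constructed in \cite[Section 4.3]{KM}. The
second reduction there is taken at a free orbit, so it amounts to restricting
the Atiyah-Bott form to the connections lying over one point of that orbit. One
may take those whose boundary value is a companion matrix with its variable
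entries in the first row. This gives our formula, with $F$ replaced by
$(u,u',u''+a_1u)$.

The replacement changes $\xi,\eta$ by sections $\epsilon,\epsilon'$ of $E$ that
are strictly upper triangular in the frame $F$. For either frame, the boundary
values of $d\xi$ and $d\eta$ are upper triangular. By \eqref{eq:stokes}, the
2-form changes by
$\int_{\p\Sigma}\la\epsilon,d\eta+d\epsilon'\ra
-\int_{\p\Sigma}\la\epsilon',d\xi\ra=0$.
\end{remark}

\section{Moment map property}\label{sec:moment}
Following Mikami-Weinstein \cite{MW}, an action of a symplectic groupoid is
\emph{Hamiltonian} if its graph is Lagrangian. In our case the graph is
\[ \Lambda=\big\{\big([\rho,\gamma_1],[\gamma_1,\gamma_0],[\rho,\gamma_0]\big)
\big\}\subset\N\times\Sg_3(\p\Sigma)^-\times\N^-, \]
where the minus signs reverse the symplectic forms. It is a submanifold, being
the graph of a smooth map on the fiber product of $\Sg_3(\p\Sigma)$ and $\N$
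over $\RR_3(\p\Sigma)$.

\begin{theorem}\label{thm:ham}
The submanifold $\Lambda$ is Lagrangian.
\end{theorem}
\begin{proof}
Fix a point of $\Lambda$. The two boundary data share the bundle $E$; let
$Z_1,Z_0$ be their spaces $Z$. A tangent vector to $\Lambda$ is a pair of
variations with the same cocycle. Hence $T\Lambda$ consists of the vectors
\[ Y=\big([\beta_1],(\p\theta,\p\beta_1,\p\beta_0),[\beta_0]\big),\qquad
\beta_i\in Z_i,\quad\beta_1-\beta_0=d\theta, \]
with $\theta\in\Omega^0(\Sigma,E)$. Let
\[ X=\big([\alpha_1],(\zeta,\mu_1,\mu_0),[\alpha_0]\big) \]
be any tangent vector to the product. Extend $\zeta$ to $\Sigma$, and put
$\alpha=\alpha_1-\alpha_0-d\zeta$. By \eqref{eq:omegaS} and \eqref{eq:stokes},
the symplectic pairing of $X$ with $Y$ is
\begin{multline}\label{eq:pairing}
\int_\Sigma\la\alpha_1,\beta_1\ra-\int_\Sigma\la\alpha_0,\beta_1-d\theta\ra
-\int_{\p\Sigma}\la\zeta,\beta_1\ra+\int_{\p\Sigma}\la\theta,\mu_0\ra\\
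=\int_\Sigma\la\alpha,\beta_1\ra+\int_{\p\Sigma}\la\theta,\mu_0-\p\alpha_0\ra.
\end{multline}
On the other hand, $X\in T\Lambda$ if and only if
\[ \mu_0=\p\alpha_0\qquad\text{and}\qquad\alpha\in B. \]
These two conditions make \eqref{eq:pairing} vanish, so $\Lambda$ is isotropic.

Conversely, suppose \eqref{eq:pairing} vanishes for all $Y$. Taking
$\beta_1=0$, we find that $\mu_0-\p\alpha_0$ pairs to zero with every section
$\theta$ over $\p\Sigma$ such that $d\theta$ has values in $V_0$. It also pairs
to zero with sections of $W_0$, by \eqref{eq:perp}. By Lemma \ref{lem:split},
every section of $E|_{\p\Sigma}$ is a sum of sections of these two kinds. Hence
$\mu_0=\p\alpha_0$.

It follows that $\p\alpha=\p\alpha_1-\mu_1$ has values in $V_1$, that is,
$\alpha\in Z_1$. Every $\beta_1\in Z_1$ occurs in some $Y$, because Lemma
\ref{lem:split} provides $\theta$ with $\beta_1-d\theta\in Z_0$. So
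\eqref{eq:pairing} says that $\alpha$ pairs to zero with $Z_1$, and Theorem
\ref{thm:sympl} gives $\alpha\in B$.
\end{proof}

Theorem B follows by restricting to the invariant open subset of Corollary
\ref{cor:action}.

\begin{remark}
The local action on $\PP(\Sigma)$ considered in \cite{KM} is Hamiltonian as
well. Its graph consists of the triples
$([\varphi_1],[\gamma_1,\gamma_0],[\varphi_0])$ that come from a path
$\varphi_\tau$ of developing maps with constant holonomy $\rho_0$. For $\rho$
near $\rho_0$, the maps $h_\rho\varphi_\tau$ form such a path with holonomy
$\rho$. Its endpoints can be moved to all nearby structures with that holonomy,
by the proof of Proposition \ref{prop:local}. The graph is thus open in the
preimage of $\Lambda$ under the local symplectomorphism
$r\times\mathrm{id}\times r$, and hence is Lagrangian.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ad} M.~Adler, \emph{On a trace functional for formal
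pseudo-differential operators and the symplectic structure of the Korteweg-de
Vries type equations}, Invent. Math. \textbf{50} (1979), 219--248.

\bibitem{ADS} A.~Alekseev, R.~Dalipi, and S.~Shatashvili, \emph{Teichm\"uller
spaces with conical singularities and Virasoro coadjoint orbits},
arXiv:2611.32644.

\bibitem{AM1} A.~Alekseev and E.~Meinrenken, \emph{On the coadjoint Virasoro
action}, arXiv:2211.06216.

\bibitem{AM2} A.~Alekseev and E.~Meinrenken, \emph{Symplectic geometry of
Teichm\"uller spaces for surfaces with ideal boundary}, arXiv:2401.03029.

\bibitem{AB} M.~F. Atiyah and R.~Bott, \emph{The Yang-Mills equations over
Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983),
523--615.

\bibitem{BF} J.~Balog, L.~Feh\'er, L.~O'Raifeartaigh, P.~Forg\'acs, and
A.~Wipf, \emph{Toda theory and $W$-algebra from a gauged WZNW point of view},
Ann. Physics \textbf{203} (1990), 76--136.

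\bibitem{BG} N.~Bergeron and T.~Gelander, \emph{A note on local rigidity},
Geom. Dedicata \textbf{107} (2004), 111--131.

\bibitem{CG} S.~Choi and W.~Goldman, \emph{Convex real projective structures on
closed surfaces are closed}, Proc. Amer. Math. Soc. \textbf{118} (1993),
657--661.

\bibitem{CLT} D.~Cooper, D.~Long, and S.~Tillmann, \emph{Deforming convex
projective manifolds}, Geom. Topol. \textbf{22} (2018), 1349--1404.

\bibitem{DS} V.~G. Drinfeld and V.~V. Sokolov, \emph{Lie algebras and equations
of Korteweg-de Vries type}, J. Soviet Math. \textbf{30} (1985), 1975--2036.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups},
Princeton University Press, 2012.

\bibitem{FrM} P.~Frejlich and I.~M\u{a}rcu\c{t}, \emph{Normal forms for Poisson
maps and symplectic groupoids around Poisson transversals}, arXiv:1508.05670.

\bibitem{GD} I.~M. Gelfand and L.~A. Dikii, \emph{A family of Hamiltonian
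structures connected with integrable nonlinear differential equations},
preprint, 1978.

\bibitem{Go1} W.~Goldman, \emph{The symplectic nature of fundamental groups of
surfaces}, Adv. Math. \textbf{54} (1984), 200--225.

\bibitem{Go2} W.~Goldman, \emph{Convex real projective structures on compact
surfaces}, J. Differential Geom. \textbf{31} (1990), 791--845.

\bibitem{Kh} A.~Khazaeipoul, \emph{The symplectic groupoid for the
Adler-Gelfand-Dikii Poisson structure}, arXiv:2601.08632.

\bibitem{KM} A.~Khazaeipoul and E.~Meinrenken, \emph{Symplectic geometry of
projective structures on surfaces with boundary}, arXiv:2601.09662.

\bibitem{Ko} J.-L. Koszul, \emph{D\'eformations de connexions localement
plates}, Ann. Inst. Fourier \textbf{18} (1968), 103--114.

\bibitem{MW} K.~Mikami and A.~Weinstein, \emph{Moments and reduction for
symplectic groupoids}, Publ. Res. Inst. Math. Sci. \textbf{24} (1988),
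121--140.

\end{thebibliography}
\end{document}
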